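\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\title{Minimax Rates for Robust Linear Regression\\
up to the Finite-Sample Breakdown Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear regression in $\R^d$ with Gaussian design and noise
variance $\sigma^2$, when an adversary who sees the sample may replace $k$
of the $N$ observations. Bounded error is classically known to be possible
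exactly when $k\le (N-d)/2$. We determine how small the error can be, all
the way up to this boundary. With $r:=N-2k-d+1$, the minimax squared
$\ell_2$ risk is infinite for $r\le2$, and for $r\ge3$ it satisfies
\[
 \mathfrak M\asymp\sigma^2\,\frac{N-2k}{r}\binom{N}{2k}^{2/r}.
\]
This holds in every dimension when $k/N$ is bounded below, and for every
value of $k/N$ when $r\le k/10$. For $r\in\{1,2\}$ the same expression gives
the order of the squared error in probability. In particular, the risk can
be polynomially or exponentially larger than both the two-point
contamination bound and the clean risk with $N-2k$ observations.
\end{abstract}

\tableofcontents

\section{Introduction}

The number of outliers that a regression estimator can survive has been
known since the 1980s. With $N$ observations in general position in $\R^d$,
an equivariant estimator can stay bounded under $k$ replacements if and only
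if $k\le(N-d)/2$ \cite{R84,RL87}. This says nothing about the size of the
error. The minimax theory of robust regression does give the size of the
error, but it requires both $k/N$ and $d/N$ to be small \cite{G20}. Between
the two results lies most of the range for which high-breakdown estimators
were designed. It includes the high-dimensional regimes that Huber put
forward in \cite{H73}, where $d$ is comparable to $N$. To our knowledge, the
best possible accuracy in this range was not known. We determine it up to
constant factors for Gaussian design.

\subsection{Problem Setup}

\begin{definition}[Gaussian Linear Model under Adversarial Corruption]
\label{def:model}
The clean observations are $(x_l,y_l)$, $l\in[N]$, where
\[
 y_l=\langle x_l,\beta\rangle+\sigma\xi_l,\qquad
 (x_l,\xi_l)\overset{i.i.d.}{\sim}\N(0,I_{d+1}),\qquad\beta\in\R^d .
\]
A possibly randomized adversary $\mathcal C$, who knows $\beta$, $\sigma$
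and the clean observations, replaces at most $k<N/2$ of them by arbitrary
points of $\R^{d+1}$. The statistician sees only the result.
\end{definition}

The quantity of interest is
\[
 \mathfrak M=\mathfrak M(N,k,d,\sigma):=
 \inf_{\hat\beta}\sup_{\beta\in\R^d}\sup_{\mathcal C}
 \E_{\beta,\mathcal C}\|\hat\beta-\beta\|^2 .
\]
A design with known nonsingular covariance $\Sigma$ reduces to this one if
the loss is $\|\Sigma^{1/2}(\hat\beta-\beta)\|^2$.

\subsection{Notation}

We use throughout
\begin{equation}\label{eq:notation}
 \varepsilon:=\frac kN,\quad n:=2k,\quad m:=N-n,\quad r:=m-d+1,\quad
 B:=\binom Nm,\quad R_*:=\sqrt{\frac mr}\,B^{1/r}.
\end{equation}
The classical condition $k\le(N-d)/2$ is $r\ge1$, and $R_*$ is defined only
in that case. The matrix $X$ has rows $x_l$, and $P_0$ is the law of
$(X,\xi)$ in Definition~\ref{def:model}. For $T\subseteq[N]$, a subscript
$T$ selects the rows in $T$. The Moore--Penrose inverse of $A$ is $A^+$,
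and $\|\cdot\|$ is the Euclidean norm. The letter $C$ denotes absolute
constants that may change from line to line. Constants hidden in $\lesssim$
and $\asymp$ may depend only on the number $\kappa$ in
Theorem~\ref{thm:main}.

\subsection{Related Work}

Least median of squares and least trimmed squares, suitably tuned, attain
the maximal finite-sample breakdown point \cite{R84,RL87}. Accuracy under
heavy contamination was then studied through the maximum asymptotic bias
\cite{MYZ89,HS93}. That theory lets $N\to\infty$ with $d$ and $\varepsilon$
fixed, so it does not see the boundary $k=(N-d)/2$.

In Huber's contamination model, \cite{CGR18} showed that the minimax rate
is at least the larger of the clean rate and a two-point modulus of
continuity. Regression depth attains this bound, which is
$\sigma^2(d/N\vee\varepsilon^2)$, provided that $d/N+\varepsilon^2$ is
sufficiently small \cite{G20}. Efficient algorithms for small $\varepsilon$
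appear in \cite{DKS19}. For $d$ proportional to $N$, \cite{DM15} computed
the minimax asymptotic variance of Huber's $M$-estimators and found that it
breaks down. There the contamination is independent of the design, and the
minimum is taken over one family of estimators.

The closest work is that of Peng and Neykov \cite{PN26}, who treat Gaussian
location for all $\varepsilon<1/2$. Their rate is the larger of a two-point
term and the clean rate with $N-2k$ observations. They obtain the second
term by posterior symmetrization. The adversary keeps a fixed set of $N-2k$
observations, draws a second parameter from the posterior given this set,
and divides the other $2k$ observations between the two parameters.
Lemma~\ref{lem:sym} extends their argument to sets chosen from the data,
and Lemma~\ref{lem:basic}(i) is their bound transferred to regression.

A separate literature studies the least singular value of the worst row
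submatrix of a random matrix. Its exponential rate is known for square
submatrices \cite{S26,H26} and for nearly square ones \cite{WHY26}. Such
submatrices are also the source of the factor $B^{1/r}$ in our rate. We
need estimates up to constant factors for all shapes, and we must select
the rows using the noise as well as the design.

\subsection{Contributions and Organization}

We give a closed-form minimax rate that remains valid at the last value of
$k$ before breakdown. The upper bound is attained by an estimator that does
not know $\sigma$ and tolerates corrupted covariates. The lower bound holds
even if $\sigma$ is known and only responses are corrupted.

Most of the work is in the lower bound. We plant in the sample a hidden set
of $m$ observations that fit two distant parameters equally well. A second
moment computation shows that the planted sample has bounded
$\chi^2$-divergence from a clean one. The adversary can therefore find such
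a set in clean data with constant probability.

Section~\ref{sec:main} states the results, with examples and the main steps
of the argument. Section~\ref{sec:discussion} describes what remains open.
Appendix~\ref{app:facts} collects standard facts, and
Appendix~\ref{app:examples} verifies the examples.
Appendices~\ref{app:lower} and~\ref{app:second} prove the lower bound, and
Appendix~\ref{app:upper} proves the upper bound.

\section{Main Results}\label{sec:main}

\begin{theorem}[Minimax Rate]\label{thm:main}
If $r\le2$, then $\mathfrak M=\infty$. Now fix $\kappa>0$, let $r\ge1$, and
suppose that
\begin{equation}\label{eq:range}
 k\ge\kappa N\qquad\text{or}\qquad r\le k/10 .
\end{equation}
There is $c>0$, depending only on $\kappa$, such that for all $t>0$,
\[
 \inf_{\hat\beta}\sup_{\beta,\mathcal C}
 \P\big(\|\hat\beta-\beta\|\ge c\,\sigma R_*\big)\ge c,
 \qquad
 \inf_{\hat\beta}\sup_{\beta,\mathcal C}
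 \P\big(\|\hat\beta-\beta\|>t\,\sigma R_*\big)\le(5/t)^r .
\]
If moreover $r\ge3$, then
\[
 \mathfrak M\asymp\sigma^2R_*^2
 =\sigma^2\,\frac{N-2k}{N-2k-d+1}\binom N{2k}^{2/(N-2k-d+1)}.
\]
\end{theorem}

Two explanations of the same corrupted sample need only agree on $m$
observations. The least squares error on a fixed set of $m$ observations
has a tail of order $t^{-r}$. The adversary has $B$ sets to choose from,
and the largest of $B$ independent variables with such a tail is about
$B^{1/r}$ times their scale. Theorem~\ref{thm:main} says that the adversary
gains this full factor, although the sets overlap heavily.

\subsection{Examples}\label{sec:examples}

\paragraph{Proportional Dimension}
Let $d/N\to\alpha$ and $k/N\to\varepsilon>\kappa$, with
$2\varepsilon+\alpha<1$. Write $H$ for the binary entropy in nats. For all
large $N$,
\[
 \mathfrak M\asymp\sigma^2\,\frac{1-2\varepsilon}{1-2\varepsilon-\alpha}
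 \exp\Big(\frac{2H(2\varepsilon)}{1-2\varepsilon-\alpha}\Big).
\]
The risk thus stays bounded in $N$ at every $\varepsilon$ below the
breakdown point $(1-\alpha)/2$. For $\alpha>0$, it is exponential in the
reciprocal of the distance to that point.

\paragraph{Contamination Close to One Half}
Let $\varepsilon\ge1/4$ and $r\ge3$. The two-point bound has order
$\sigma^2(1-2\varepsilon)^{-2}$. It is the minimax rate if and only if
\[
 (d-1)\log\frac1{1-2\varepsilon}\lesssim r .
\]
If instead $N-2k=2(d-1)$, then
$\mathfrak M\asymp\sigma^2(1-2\varepsilon)^{-4}$, although the clean risk
with $N-2k$ observations has order $\sigma^2$. So the two-term description
of the rate, which is correct for location \cite{PN26}, fails for
regression.

\paragraph{The Last Tolerable Outlier}
Let $k=(N-d)/2\ge10$, so that $r=1$. The minimax error has order
$\sigma\sqrt d\binom Nd$ in probability. For $N=2d$ this is of order
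$\sigma4^d$.

\subsection{Lower Bound}

By scaling we take $\sigma=1$. All of our lower bounds come from one
reduction.

\begin{definition}[Confusion]\label{def:confusion}
A \emph{confusion} is a law $\Pi$ of
$(X,\xi,\xi',\Delta)\in\R^{N\times d}\times\R^N\times\R^N\times\R^d$ such
that
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item $(X,\xi,\xi',\Delta)$ and $(X,\xi',\xi,-\Delta)$ have the same law;
\item almost surely, $\xi'_l=\xi_l-\langle x_l,\Delta\rangle$ for at least
$m$ indices $l$;
\item the law of $(X,\xi)$ has a density $L$ with respect to $P_0$.
\end{enumerate}
\end{definition}

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $\Pi$ be a confusion, let $\ell:[0,\infty)\to[0,1]$ be nondecreasing,
and put $\bar\ell:=\frac12\E_\Pi\,\ell(\|\Delta\|/2)$. Every estimator
satisfies
\[
 \sup_{\beta,\mathcal C}\E\,\ell(\|\hat\beta-\beta\|)
 \ge\bar\ell^{\,2}/\E_{P_0}L^2 .
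\]
If $L\equiv1$, the right side can be replaced by $\bar\ell$. Both bounds
hold for adversaries that change only responses.
\end{lemma}

\paragraph{Basic Components}
Two confusions with $L\equiv1$ give the counterparts of the known lower
bounds for location.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item $\mathfrak M=\infty$ for $r\le2$, and $\mathfrak M\ge d/(4(r-2))$ for
$r\ge3$.
\item Every estimator satisfies
$\sup_{\beta,\mathcal C}\P(\|\hat\beta-\beta\|\ge k/m)\ge1/4$.
\end{enumerate}
\end{lemma}

\paragraph{Selection Component}
In the main construction, the set on which the two explanations agree is
hidden. For $T\subseteq[N]$ with $|T|=m$ and a unit vector $v\in\R^d$, let
$M_{T,v}$ be the $m\times(d-1)$ matrix whose rows are the projections of
$(x_l)_{l\in T}$ onto $v^\perp$, written in an orthonormal basis. Put
\[
 D_{T,v}:=\det(M_{T,v}^\top M_{T,v})^{1/2},\qquad
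 \bar D:=\E_{P_0}D_{T,v}.
\]

\begin{definition}[Planted Confusion]\label{def:planted}
Let $d\ge2$, $r\ge1$ and $R>m/n$, and put $\tau:=m/(nR)$. Draw a uniform
set $T$ of size $m$ and an independent uniform unit vector $v$. Set
$\Delta:=Rv$ and $x_l:=g_lv+x_l^\perp$. Given $(T,v)$, the following
ingredients are independent.
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item For each $l\in T$: $\xi_l,\xi_l'$ are independent $\N(0,1)$, and
$g_l:=(\xi_l-\xi'_l)/R$.
\item For each $l\notin T$: $g_l\sim\N(0,1)$, and given $g_l$, the
variables $\xi_l\sim\N(-\tau g_l,1-\tau^2)$ and
$\xi_l'\sim\N(\tau g_l,1-\tau^2)$ are independent.
\item The family $(x_l^\perp)_{l\in[N]}$ has density $D_{T,v}/\bar D$ with
respect to $N$ independent standard Gaussian vectors in $v^\perp$.
\end{itemize}
\end{definition}

This is a confusion. Condition (b) holds on $T$, and (c) holds because each
pair $(g_l,\xi_l)$ is a nondegenerate Gaussian. For (a), exchange $\xi$
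with $\xi'$ and replace $(v,g)$ by $(-v,-g)$. This leaves $X$ unchanged and
preserves each of the three rules.

To say when the planting is hard to detect, define
\begin{equation}\label{eq:W}
 s:=\min(m,n),\qquad W:=B^{1/r-1/s}.
\end{equation}

\begin{lemma}[Second Moment]\label{lem:second}
There is an absolute constant $W_0>1$ with the following property. Suppose
that $k,r\ge1$, that $W\ge W_0$, and that $m\le n$ or $s\ge20r$. Then the
planted confusion with $R=R_*/100$ is well defined, and $\E_{P_0}L^2\le C$.
\end{lemma}

\begin{remark}
On $T$, the noise is positively correlated with the hidden coordinate $g$.
The choice of $\tau$ cancels this correlation over the whole sample.
Without it, $\|X^\top\xi\|$ could reveal the planting. The weight $D_{T,v}$
plays the role of the Jacobian in the Kac--Rice formula. Without it, our
argument would lose a factor $(m/r)^{1/(2r)}$ in $R$, which matters at the
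boundary.

The second moment method for mixtures is classical \cite{IS03}. Comparing
planted and unplanted models is familiar from random constraint
satisfaction \cite{AC08}, and matching moments along a hidden direction is
used in \cite{DKS17,DKS19}.
\end{remark}

When \eqref{eq:range} holds but the hypotheses of Lemma~\ref{lem:second}
fail, it turns out that $R_*\lesssim k/m$. Then Lemma~\ref{lem:basic}(ii)
suffices. This gives the following.

\begin{theorem}[Minimax Lower Bound]\label{thm:lower}
Let $r\ge1$ and assume \eqref{eq:range}. There is $c>0$, depending only on
$\kappa$, such that every estimator satisfies
$\sup_{\beta,\mathcal C}\P(\|\hat\beta-\beta\|\ge c\,\sigma R_*)\ge c$.
\end{theorem}

\subsection{Upper Bound}

For $|T|=m$, let $\hat\beta_T:=X_T^+y_T$, computed from the observed data.
Define $\hat\beta$ as the first component of a minimizer of
\begin{equation}\label{eq:estimator}
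 (\theta,J)\longmapsto\max_{T\subseteq J,\ |T|=m}\|\hat\beta_T-\theta\|,
 \qquad\theta\in\R^d,\quad J\subseteq[N],\quad|J|=N-k .
\end{equation}
For each $J$ the best $\theta$ is the center of a smallest enclosing ball,
so it is unique. Ties between sets are broken lexicographically. This is
the resilience principle of \cite{SCV18}, applied to least squares fits.

\begin{theorem}[Minimax Upper Bound]\label{thm:upper}
For all $N,k,d$ with $r\ge1$, all $\beta$ and $\mathcal C$, and all $t>0$,
\[
 \P\big(\|\hat\beta-\beta\|>t\,\sigma R_*\big)\le(5/t)^r .
\]
If $r\ge3$, then $\E\|\hat\beta-\beta\|^2\le75\,\sigma^2R_*^2$.
\end{theorem}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:basic}(i) and
Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\section{Discussion}\label{sec:discussion}

Near breakdown, the risk in regression is governed by the worst set of
$N-2k$ observations, and that set can be far less informative than a fixed
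one. Theorem~\ref{thm:main} measures this effect at every contamination
level bounded away from zero. It also covers a neighborhood of the
breakdown boundary for every ratio $d/N$.

The theorem does not cover $k=o(N)$ with $r>k/10$, although
Theorem~\ref{thm:upper} is valid there. If $d/N$ is also small, then $R_*$
is not the right rate, and \cite{G20} gives the rate under Huber
contamination. If $d$ is of order $N$ and $k\log(eN/k)=O(r)$, then $R_*^2$
has order $N/r$ and matches Lemma~\ref{lem:basic}(i). We have no matching
lower bound in the window $k/10<r\ll k\log(N/k)$.

The estimator \eqref{eq:estimator} takes exponential time, and we do not
know what accuracy is possible in polynomial time in this range. Unknown
design covariance and non-Gaussian designs also remain open.

\appendix

\section{Useful Properties}\label{app:facts}

\begin{lemma}\label{lem:facts}
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=2pt]
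\item Let $r\ge1$ and fix $T$ with $|T|=m$. Under $P_0$,
$\|X_T^+\xi_T\|^2$ has the law of $\chi^2_d/\chi^2_r$, with independent
numerator and denominator.
\item Let $z$ be the size of the intersection of two independent uniform
$s$-subsets of $[N]$, and let $\mu:=s^2/N$. Then
$\E e^{tz}\le\exp(\mu(e^t-1))$ for $t\ge0$, and
$\E\exp((z-\mu)^2/s)\le3$.
\item Let $d\ge2$, and let $\rho$ be the first coordinate of a uniform unit
vector in $\R^d$. Its density is at most $\sqrt d\,(1-\rho^2)^{(d-3)/2}$.
Also $(\E|\rho|^t)^{1/t}\le\sqrt{t/d}$ for $t\ge2$, and
$\E|\rho|^{-3/4}\le Cd^{3/8}$.
\item With $\rho$ as in (iii), $0<h<1$ and $\omega:=1-(1-h)\rho^2$, we have
for $t\ge0$
\[
 I_t:=\E\,\omega^{-(d-1+t)/2}
 =h^{-t/2}\,\E\big(\rho^2+h(1-\rho^2)\big)^{(t-1)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variable has the law of $G^\top(X_T^\top X_T)^{-1}G$, with an
independent $G\sim\N(0,I_d)$. By rotation invariance this has the law of
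$\|G\|^2$ times the first diagonal entry of $(X_T^\top X_T)^{-1}$. The
reciprocal of that entry is the squared distance from the first column of
$X_T$ to the span of the others, which is $\chi_r^2$.

(ii) By \cite[Theorem 4]{H63}, the moment generating function of $z$ is at
most that of $\mathrm{Binomial}(s,s/N)$. This gives the first bound, and
also $\P(|z-\mu|\ge t)\le2e^{-2t^2/s}$. Integrating this tail gives the
second bound.

(iii) The density bound is standard. With $G\sim\N(0,I_d)$ we have
$\E|\rho|^t=\E|G_1|^t/\E\|G\|^t$. Jensen's inequality gives
$\E\|G\|^t\ge d^{t/2}$ for $t\ge2$ and for $t=-3/4$. Finally,
$\E|G_1|^t\le t^{t/2}$ for $t\ge2$, and $\E|G_1|^{-3/4}<\infty$.

(iv) Let $A:=\operatorname{diag}(h,1,\dots,1)$ and let $u$ be uniform on the
sphere, so that $\omega=u^\top Au$. The vector
$u':=A^{-1/2}u/\|A^{-1/2}u\|$ is the direction of a $\N(0,A^{-1})$ vector.
Its density with respect to the uniform law is therefore
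$h^{1/2}\omega^{-d/2}$. Hence
$I_t=h^{-1/2}\E(u'^\top Au')^{-(t-1)/2}$. It remains to note that
$u'^\top Au'=h/(\rho^2+h(1-\rho^2))$.
\end{proof}

\section{Proof of Examples}\label{app:examples}

The first example follows from $N^{-1}\log B\to H(2\varepsilon)$ and
$r/N\to1-2\varepsilon-\alpha$.

For the second, put $a:=m/r=1+(d-1)/r$. From $(N/m)^m\le B\le(eN/m)^m$ we
get
\[
 a\,(1-2\varepsilon)^{-2a}\le R_*^2\le a\,e^{2a}(1-2\varepsilon)^{-2a}.
\]
Since $1-2\varepsilon\le1/2$, the product $(1-2\varepsilon)^2R_*^2$ is
bounded exactly when $(a-1)\log\frac1{1-2\varepsilon}$ is bounded. The
choice $m=2(d-1)$ gives $a=2$.

In the third example $m=d$ and $r=1$, and
$\binom{2d}d\asymp4^d/\sqrt d$.

\section{Proof of Lower Bound}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Draw $(X,\xi,\xi',\Delta)\sim\Pi$ and an independent
$\beta^\circ\sim\N(0,t^2I_d)$. Set
\[
 \beta:=\beta^\circ-\Delta/2,\quad\beta':=\beta+\Delta,\quad
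 y:=X\beta+\xi,\quad y':=X\beta'+\xi'.
\]
By (b), the vectors $y$ and $y'$ differ in at most $2k$ positions. Divide
these positions into two groups: the first $k$ (or all, if there are
fewer), and the rest. Choose a group with a fair coin. Let $y^\circ$ equal
$y'$ on that group and $y$ elsewhere. Then $y^\circ$ differs from $y$ in at
most $k$ positions.

By (a), exchanging $\beta$ and $\beta'$ does not change the law of
$(X,y^\circ,\beta,\beta')$. At least one of $\beta,\beta'$ is at distance
$\|\Delta\|/2$ or more from $\hat\beta(X,y^\circ)$. Therefore
$\E\,\ell(\|\hat\beta-\beta\|)\ge\bar\ell$.

Now repeat the construction with $\beta:=\beta^\circ$. Given $\Delta$, this
shifts a $\N(0,t^2I_d)$ vector by $\Delta/2$. By dominated convergence, the
joint law changes by $o(1)$ in total variation as $t\to\infty$. In the new
experiment $\beta$ is independent of $(X,\xi)$.

Let $\mathcal C$ be the following adversary. It computes $\xi$ from the
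clean data, draws $(\xi',\Delta)$ from $\Pi(\,\cdot\mid X,\xi)$, and outputs
$(X,y^\circ)$. Where $L=0$ it does nothing. Consider the model of
Definition~\ref{def:model} with this adversary and the prior
$\N(0,t^2I_d)$. The new experiment has density $L$ with respect to it. So
in that model,
\[
 \E\big[L\,\ell(\|\hat\beta-\beta\|)\big]\ge\bar\ell-o(1).
\]
This proves the claim for $L\equiv1$. In general, apply the Cauchy--Schwarz
inequality and $\ell^2\le\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Apply Lemma~\ref{lem:sym} with $\ell(u)=\min(u^2/K,1)$ and let
$K\to\infty$. This gives $\mathfrak M\ge\E_\Pi\|\Delta\|^2/8$ for every
confusion with $L\equiv1$. Let $(X,\xi)\sim P_0$ and $T=[m]$.

If $r\le0$, take $\xi'=\xi$, and let $\Delta$ be an arbitrarily long vector
in $\ker X_T$ with a random sign. If $r\ge1$, draw an independent
$\zeta\sim\N(0,I_m)$ and put
\[
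 \Delta:=X_T^+(\xi_T-\zeta),\qquad\xi_T':=\xi_T-X_T\Delta,\qquad
 \xi'_{T^c}:=\xi_{T^c}.
\]
Given $X$, the vectors $\xi_T$ and $\xi'_T$ have i.i.d.\ projections onto
the range of $X_T$, and they share an independent orthogonal component.
Also $\Delta=X_T^+(\xi_T-\xi'_T)$. So (a) holds. By
Lemma~\ref{lem:facts}(i), $\E\|\Delta\|^2=2d\,\E(1/\chi^2_r)$. This is
infinite for $r\le2$, and equals $2d/(r-2)$ otherwise.

(ii) Assume $k\ge1$. Let $(X,\xi)\sim P_0$, and let $\Delta=\pm Re_1$ with
a random sign, where
\[
 R:=2\cot\frac{\pi m}{2N}\ge\frac4\pi\cdot\frac{N-m}{m}\ge\frac{2k}m .
\]
Put $\delta_l:=\langle x_l,\Delta\rangle$, and let $\phi$ be the standard
normal density. Independently over $l$, set $\xi'_l:=\xi_l-\delta_l$ with
probability $\min(1,\phi(\xi_l-\delta_l)/\phi(\xi_l))$, and otherwise set
$\xi'_l:=-\xi_l$. This is the reflection coupling, and it satisfies (a).

With $G_1,G_2$ independent standard normals, the first alternative has
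probability
\[
 \P(|G_1|>R|G_2|/2)=\frac2\pi\arctan\frac2R=\frac mN .
\]
The number of indices taking it is thus $\mathrm{Binomial}(N,m/N)$, which
has median $m$. If this number is below $m$, reset $\Delta:=0$ and
$\xi':=\xi$. The result is a confusion with $L\equiv1$ and
$\Pi(\|\Delta\|=R)\ge1/2$. Apply Lemma~\ref{lem:sym} with
$\ell(u)=\mathbf 1\{u\ge R/2\}$.
\end{proof}

For the remaining proofs put
\[
 a:=m/r,\qquad b:=s/r,\qquad U:=B^{1/r},
\]
so that $R_*=\sqrt a\,U$. Since $B=\binom Ns$, we have
\begin{equation}\label{eq:UW}
 2\le N/s\le B^{1/s}\le eN/s,\qquad W=(B^{1/s})^{b-1},\qquad U=WB^{1/s}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Condition \eqref{eq:range} forces $k\ge1$. If the hypotheses of
Lemma~\ref{lem:second} hold, apply Lemma~\ref{lem:sym} with
$\ell(u)=\mathbf1\{u\ge R_*/200\}$. The error is then at least $R_*/200$
with probability at least $1/(4C)$.

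Otherwise $W<W_0$ or $b<20$, and in both cases \eqref{eq:UW} gives
$b\le C$. By Lemma~\ref{lem:basic}(ii), it suffices to show that
$R_*\lesssim k/m$.
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item If $m\le n$, then $W<W_0$, $a=b$ and $k\ge N/4$. So
$R_*\le CN/m\le Ck/m$.
\item If $m>n$, then $N/s\lesssim1$. This is immediate when
$k\ge\kappa N$. When $r\le k/10$ we have $b\ge20$, hence $W<W_0$ and
$N/s\le W_0$. It follows that $a\le bN/s\lesssim1$ and
$U\le(eN/s)^b\lesssim1$, while $k/m\ge s/(2N)\gtrsim1$.\qedhere
\end{itemize}
\end{proof}

\section{Second Moment of the Planted Confusion}\label{app:second}

We prove Lemma~\ref{lem:second}, and its hypotheses are in force
throughout. Write
\[
 R:=\frac{R_*}{100},\quad h:=R^{-2},\quad
 S:=\frac R{\sqrt a}=\frac U{100},\quad
 \eta:=\Big(\frac Nn\Big)^2h,\quad p:=s-r+1,\quad\mu:=\frac{s^2}N .
\]

\subsection{Calibration of the Parameters}

\begin{lemma}\label{lem:parameters}
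If $W_0$ is large enough, then
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item $2\le p\le d\le m$, $\ 1<b\le a\le W^{1/16}$, $\ R\ge a^2$, and
$ds/m\le2p$;
\item $\mu\le2p/3$;
\item $\eta m\le\min(p,r)/200$.
\end{enumerate}
In particular, $h$ and $\tau^2$ are at most $\eta\le1/200$, so
Definition~\ref{def:planted} applies.
\end{lemma}

\begin{proof}
(i) Since $W>1$, we have $1\le r<s\le m$. This gives $2\le p\le d\le m$ and
$1<b\le a$. By \eqref{eq:UW}, $b\le1+\log_2W$. If $m\le n$, then $s=m$ and
$p=d$. Otherwise $b\ge20$, so $m/s\le N/s\le W^{1/19}$ and $s\le2p$. In
both cases $ds/m\le2p$, and $a=bm/s\le W^{1/16}$ for large $W_0$. Finally
$R\ge W/100\ge a^2$.

(ii) If $b\ge4$, then $p\ge3s/4$ and $\mu\le s/2$. If $b<4$, then
$b-1\le4p/s$, and \eqref{eq:UW} gives
\[
 \log W_0\le\frac{4p}s\log\frac{eN}s\le\frac{4p}s\cdot\frac Ns
 =\frac{4p}\mu .
\]
It suffices that $\log W_0\ge6$.

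(iii) We have $N/n\le2m/s\le2a$, so $\eta\le Ca/U^2$. By (ii),
$m/p\le m/\mu\le aN/s$. Also $m/r=a$. Since $U\ge WN/s$, we get
$\eta m/\min(p,r)\le Ca^2/W^2$, which is small by (i).
\end{proof}

\subsection{A Determinant Estimate}

\begin{lemma}\label{lem:det}
Let $M$ be an $m\times(d-1)$ matrix with independent centered Gaussian
entries, of variance $1$ outside the first column. Call $m-i$ of its rows
\emph{shared}, and let $\mathcal G$ be the $\sigma$-field they generate.
Suppose that the first column has variances at most $\nu$ in the shared
rows and at most $2$ in the others. Then $D:=\det(M^\top M)^{1/2}$
satisfies
\[
 \E\big[\E(D\mid\mathcal G)^2\big]\le
 C\,\bar D^2\sqrt{\frac m{\max(i,r)}}\Big(\frac im+\nu\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma_l:=\E\chi_l$. Then $\gamma_l$ has order $\sqrt l$, and
$\gamma_l\gamma_{l+1}=l$. Hence for $j\ge r$,
\begin{equation}\label{eq:telescope}
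 \prod_{l=r+1}^{j}\frac{\gamma_l^2}l=\frac{\gamma_{r+1}}{\gamma_{j+1}} .
\end{equation}
Gram--Schmidt gives $\bar D=\prod_{l=r+1}^m\gamma_l$. Therefore
$\bar D^2=(m!/r!)\,\gamma_{r+1}/\gamma_{m+1}$.

As a function of the first column, $D$ is a seminorm. Divide that column by
$\sqrt2$. Then add independent centered Gaussian noise to its unshared
entries, so that their variances become $1$. By Jensen's inequality, the
second step can only increase $\E(D\mid\mathcal G)$. At the cost of a factor
$2$, we may thus assume that the unshared rows are standard Gaussian.

By the Cauchy--Binet formula and independence of the entries, $\E D^2$
equals $m!/r!$ times the average variance in the first column. So
$\E D^2\le(m!/r!)(i/m+\nu)$. For $i\le r$, the lemma now follows from
$\E(D\mid\mathcal G)^2\le\E(D^2\mid\mathcal G)$.

Let $i>r$, and condition on $\mathcal G$. The shared rows have a common
kernel of dimension at least $(d-1)-(m-i)=i-r$. After a rotation of
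$\R^{d-1}$, the first $i-r$ columns vanish on the shared rows, and the
unshared rows are still standard Gaussian. Write $D=YZ$, where $Y$ is the
volume spanned by these columns, and $Z$ is the volume spanned by the other
columns after projection onto the orthogonal complement.

Then $Y$ is a product of independent $\chi_i,\dots,\chi_{r+1}$. By rotation
invariance in the $i$ unshared coordinates, the law of $Z$ given the first
$i-r$ columns does not depend on them. So $Y$ and $Z$ are conditionally
independent, and \eqref{eq:telescope} gives
\[
 \E(D\mid\mathcal G)^2\le\frac{(\E Y)^2}{\E Y^2}\,\E(D^2\mid\mathcal G)
 =\frac{\gamma_{r+1}}{\gamma_{i+1}}\,\E(D^2\mid\mathcal G).
\]
Take expectations and divide by $\bar D^2$.
\end{proof}

\subsection{Correlation of Two Plantings}

Let $f_v$ and $\bar f_v$ be the densities, relative to $\N(0,I_{d+1})$, of
two centered Gaussian laws of $(x,\xi)$. Under them the pair
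$(\langle x,v\rangle,\xi)$ has covariance
\[
 \begin{pmatrix}2h&\sqrt h\\ \sqrt h&1\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}1&-\tau\\-\tau&1\end{pmatrix},
\]
respectively, and the component of $x$ in $v^\perp$ is independent and
standard. Then $L=\E_{T,v}L_{T,v}$, where
\[
 L_{T,v}:=\frac{D_{T,v}}{\bar D}\prod_{l\in T}f_v(x_l,\xi_l)
 \prod_{l\notin T}\bar f_v(x_l,\xi_l).
\]

\begin{lemma}\label{lem:pair}
Let $i:=|T\setminus T'|$ and $\rho:=\langle v,v'\rangle\in(-1,1)$. Put
$z:=s-i$, $\ \omega:=1-(1-h)\rho^2$, and
$\psi:=\eta|z-\mu||\rho|+\eta^2m\rho^2$. Then
\begin{equation}\label{eq:pair}
 \E_{P_0}[L_{T,v}L_{T',v'}]\le
 C\sqrt{\frac m{\max(i,r)}}\Big(\frac im+\frac h\omega\Big)\,
 \omega^{-(m-i)/2}e^{\psi}.
\end{equation}
\end{lemma}

\begin{proof}
Apart from the determinants, $L_{T,v}L_{T',v'}$ is a product over rows.
There are $m-i$ factors $f_vf_{v'}$, $\ 2i$ mixed factors $f_v\bar f_{v'}$
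or $\bar f_vf_{v'}$, and $n-i$ factors $\bar f_v\bar f_{v'}$. Normalizing
each factor gives
\[
 \E_{P_0}[L_{T,v}L_{T',v'}]
 =F\cdot\tilde\E[D_{T,v}D_{T',v'}]/\bar D^2 .
\]
Here $F$ is the product of the normalizing constants, and under $\tilde\E$
the rows are independent centered Gaussians. Step 1 also shows that these
constants are finite.

\emph{Step 1: the tilted rows.}
Write $v'=\rho v+\sqrt{1-\rho^2}\,u$, with a unit vector $u\perp v$. For one
row, let $g,g',w$ be the inner products of $x$ with $v,v',u$. Put
$\zeta:=\xi-Rg$ and $\zeta':=\xi-Rg'$. The component of $x$ orthogonal to
$v$ and $v'$ stays standard and independent of $(\xi,g,w)$. The density of
$(\xi,g,w)$ is proportional to $e^{-Q/2}$ for a quadratic form $Q$. We use
the fact that $Q\ge w^2/\nu$ implies $\operatorname{Var}w\le\nu$.

For the factor $f_vf_{v'}$, we have
$Q=w^2+\xi^2+\zeta^2+\zeta'^2-g'^2$. Moreover
\[
 g'^2\le2h(\xi^2+\zeta'^2),\qquad
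 (1-\rho^2)w^2=h\big((1-\rho)\xi+\rho\zeta-\zeta'\big)^2
 \le6h(\xi^2+\zeta^2+\zeta'^2).
\]
So $Q$ is positive definite, and $Q\ge w^2(1+(1-\rho^2)/(12h))$. Hence
$\operatorname{Var}w\le12h/\omega$.

For the factor $f_v\bar f_{v'}$, we have
$Q\ge w^2+\xi^2+\zeta^2-\tau(g'^2+\xi^2)$, and
$g'^2\le g^2+w^2\le2h(\xi^2+\zeta^2)+w^2$. So
$Q\ge(w^2+\xi^2+\zeta^2)/2$, and $\operatorname{Var}w\le2$.

For the factor $\bar f_v\bar f_{v'}$, the precision matrix is at least
$(1-2\tau)I$.

\emph{Step 2: the determinants.}
By Step 1, under $\tilde\E$ the matrix $M_{T,v}$ satisfies the assumptions
of Lemma~\ref{lem:det}, in a basis that starts with $u$. The shared rows
are those in $T\cap T'$, and $\nu=12h/\omega$. By symmetry the same holds
for $M_{T',v'}$. Given the rows in $T\cap T'$, the two determinants are
independent. The Cauchy--Schwarz inequality now gives
\[
 \tilde\E[D_{T,v}D_{T',v'}]/\bar D^2\le
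 C\sqrt{m/\max(i,r)}\,(i/m+h/\omega).
\]

\emph{Step 3: the normalizing constants.}
Take the relative densities of $\N(0,I+A)$ and $\N(0,I+A')$. When their
product is integrable under $\N(0,I)$, its mean is $\det(I-AA')^{-1/2}$.
Let $e_0$ be the unit vector along the $\xi$-axis. In our case
\[
 A=\alpha vv^\top+\delta(ve_0^\top+e_0v^\top),\qquad
 A'=\alpha'v'v'^\top+\delta'(v'e_0^\top+e_0v'^\top).
\]
The pair $(\alpha,\delta)$ is $(2h-1,\sqrt h)$ for $f$, and $(0,-\tau)$ for
$\bar f$. By Sylvester's identity,
\[
 \det(I-AA')=\det\left[I_2-
 \begin{pmatrix}\alpha\rho&\delta\\ \delta\rho&0\end{pmatrix}
 \begin{pmatrix}\alpha'\rho&\delta'\\ \delta'\rho&0\end{pmatrix}\right]
 =(1-\delta\delta'\rho)^2-\alpha\alpha'\rho^2 .
\]
Put $\lambda:=m/n$, so that $\tau=\lambda\sqrt h$. The three kinds of factor
give the determinants
\[
 (1-h\rho)^2-(1-2h)^2\rho^2,\qquad(1+\lambda h\rho)^2,\qquad
 (1-\lambda^2h\rho)^2 .
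\]
The first is at least $(1-h\rho)^2\omega$, because $(1-2h)^2\le(1-h)^3$.
Hence
\[
 F\le\omega^{-(m-i)/2}(1-h\rho)^{-(m-i)}(1+\lambda h\rho)^{-2i}
 (1-\lambda^2h\rho)^{-(n-i)} .
\]
Note that $\eta=(1+\lambda)^2h$. Apply $-\log(1-t)\le t+t^2$, valid for
$|t|\le1/2$, to the last three factors. The linear terms sum to
\[
 h\rho\big[m+n\lambda^2-i(1+\lambda)^2\big]
 =\eta\rho\,(mn/N-i)=\eta\rho\,(z-\mu).
\]
The quadratic terms sum to at most
$h^2\rho^2m(1+2\lambda^2+\lambda^3)\le\eta^2m\rho^2$. Thus
$F\le\omega^{-(m-i)/2}e^\psi$.
\end{proof}

\subsection{Summation over Overlaps}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
We average \eqref{eq:pair} over independent pairs $(T,v)$ and $(T',v')$.
Then $\rho$ is as in Lemma~\ref{lem:facts}(iii) and is independent of $i$.
The variable $z$ equals $|T\cap T'|$ if $m\le n$, and $|T^c\cap T'^c|$
otherwise. So it is as in Lemma~\ref{lem:facts}(ii). Each value of $i$ has
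probability
\begin{equation}\label{eq:pi}
 \pi_i=\frac1B\binom mi\binom ni\le\frac{(mn)^i}{B\,(i!)^2},
 \qquad\text{where}\qquad
 mn\le sN\le\frac{r^2b^2U}W
\end{equation}
by \eqref{eq:UW}. Let $K_i$ be the mean of the right side of
\eqref{eq:pair} over $\rho$. We show that $\sum_i\pi_iK_i\le C$.

\medskip\noindent\emph{Case 1: $i>r$.}
Let $q:=i-r+1=p-z$, so that $q\ge2$. We have $h\le\omega\le1$, and
$h^{1/4}\le1/a\le i/m$ by Lemma~\ref{lem:parameters}(i). Hence
\[
 \frac im+\frac h\omega\le\frac im+\Big(\frac h\omega\Big)^{1/4}
 \le\frac{2i}m\,\omega^{-1/4}.
\]
Now use $\omega\ge1-\rho^2$, the density bound for $\rho$, and
$di/m\le ds/m\le2p$. This gives
\begin{equation}\label{eq:low}
 K_i\le C\sqrt p\int_{-1}^1(1-\rho^2)^{q/2-7/4}e^\psi\,d\rho
 \le C\sqrt p\int_{-1}^1(1-\rho^2)^{-3/4}e^{\psi-q\rho^2/2}\,d\rho .
\end{equation}

Suppose first that $z\le5p/6$, so that $q\ge p/6$. By the inequality of
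arithmetic and geometric means and Lemma~\ref{lem:parameters}(iii),
\[
 \psi\le\frac{12\eta^2(z-\mu)^2}p+\frac{p\rho^2}{48}+\eta^2m\rho^2
 \le\frac{(z-\mu)^2}s+\frac{p\rho^2}{24}.
\]
Since $\int_{-1}^1(1-\rho^2)^{-3/4}e^{-p\rho^2/24}d\rho\le C/\sqrt p$, we
get $K_i\le C\exp((z-\mu)^2/s)$. By Lemma~\ref{lem:facts}(ii), these terms
contribute at most $C$.

Suppose next that $5p/6<z\le p-2$. Then $|z-\mu|\le p$, so $\psi\le p/100$,
and \eqref{eq:low} gives $K_i\le C\sqrt p\,e^{p/100}$. Use
Lemma~\ref{lem:facts}(ii) with $t=\log(5/4)$, together with $\mu\le2p/3$:
\[
 \P(z>5p/6)\le\exp\Big(\frac p6-\frac{5p}6\log\frac54\Big)\le e^{-0.019p}.
\]
So these terms also contribute at most $C$.

\medskip\noindent\emph{Case 2: $i<r$.}
For every $i\le r$ we have $\psi\le2\eta m\le r$ and $i/m\le1/a$. Also
$m-i=d-1+(r-i)$. In the notation of Lemma~\ref{lem:facts}(iv), therefore,
\begin{equation}\label{eq:high}
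 K_i\le Ce^r\big(a^{-1/2}I_{r-i}+a^{1/2}h\,I_{r-i+2}\big),
 \qquad0\le i\le r .
\end{equation}
By Lemma~\ref{lem:facts}(iii),
\[
 (\E|\rho|^{r+1})^{2/(r+1)}\le\min\Big(1,\frac{2r}d\Big)
 \le\frac{3r}{d+r}\le\frac3a .
\]
Since $h\le1/a$, Minkowski's inequality gives, for $1\le t\le r+2$,
\begin{equation}\label{eq:It}
 I_t\le R^t\,\E(|\rho|+\sqrt h)^{t-1}\le R^t(3/\sqrt a)^{t-1}
 \le\sqrt a\,(3S)^t .
\end{equation}
Because $ahS^2=1$, it follows that $K_i\le Ce^r(3S)^{r-i}$ for $i<r$. By
\eqref{eq:pi} and $b\le W^{1/16}$, we have $mn/S\le r^2$ for large $W_0$.
Using $S^r=B/100^r$, we conclude that
\[
 \sum_{i<r}\pi_iK_i\le Ce^r\frac{(3S)^r}B\sum_{i\ge0}\frac{r^{2i}}{(i!)^2}
 \le C\Big(\frac{3e^3}{100}\Big)^r\le C .
\]

\medskip\noindent\emph{Case 3: $i=r$.}
We have $\rho^2+h(1-\rho^2)\ge\max(\rho^2,h)\ge|\rho|^{3/2}h^{1/4}$. So
Lemma~\ref{lem:facts}(iii) and (iv) give $I_0\le CR^{1/4}d^{3/8}$. Insert
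this in \eqref{eq:high}, with $R=S\sqrt a$, $\ d\le ar$, and \eqref{eq:It}
for $t=2$. The result is $K_r\le Cre^rU^{1/4}$.

Since $s-r\ge1$, we have $U=W^{s/(s-r)}\le W^{2r}$. By \eqref{eq:pi} and
$r!\ge(r/e)^r$, we also have $\pi_r\le(e^2b^2/W)^r$. Therefore, for large
$W_0$,
\[
 \pi_rK_r\le Cr\,\big(e^3b^2W^{-1/2}\big)^r\le C .
\]
The three cases together prove the lemma.
\end{proof}

\section{Proof of Upper Bound}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $V:=\sigma\max_{|T|=m}\|X_T^+\xi_T\|$, computed from the clean data.
Let $J_0$ be a set of $N-k$ uncorrupted indices. Almost surely every clean
$X_T$ has rank $d$. So $\|\hat\beta_T-\beta\|\le V$ for all
$T\subseteq J_0$ of size $m$, and the minimum of \eqref{eq:estimator} is at
most $V$.

Let $(\hat\beta,\hat J)$ be the minimizer. Since
$|\hat J\cap J_0|\ge N-2k=m$, there is a set $T\subseteq\hat J\cap J_0$ of
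size $m$. Thus
\[
 \|\hat\beta-\beta\|\le\|\hat\beta-\hat\beta_T\|+\|\hat\beta_T-\beta\|
 \le2V .
\]

It remains to bound $V$. For $u>0$, apply Markov's inequality to
$\exp(\theta(\chi_d^2-u\chi_r^2))$ with $2\theta=r/(d+r)$. Since
$d+r\le2m$, this gives
\[
 \P(\chi_d^2>u\chi_r^2)
 \le\Big(1+\frac rd\Big)^{d/2}\Big(1+\frac{ur}{d+r}\Big)^{-r/2}
 \le\Big(\frac{2em}{ru}\Big)^{r/2}.
\]
By Lemma~\ref{lem:facts}(i) and a union bound over the $B$ sets,
\[
 \P(2V>t\,\sigma R_*)\le B\Big(\frac{8em}{r\,t^2R_*^2}\Big)^{r/2}
 =\Big(\frac{\sqrt{8e}}t\Big)^r\le\Big(\frac5t\Big)^r .
\]
For $r\ge3$, integrating this tail gives
$\E\|\hat\beta-\beta\|^2\le25\big(1+\frac2{r-2}\big)\sigma^2R_*^2
\le75\,\sigma^2R_*^2$.
\end{proof}

\end{document}
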